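# Weak approximation and higher rank jumps on rational elliptic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loughran and Salgado proved that, on a rational elliptic surface with a conic bundle that is not a quadratic twist family, the rank jumps by 2 on a non-thin set of fibres. Costa and Salgado obtained a jump of 3 when the conics ramify at a non-reduced fibre. We prove that both sets satisfy weak approximation at all places, the first under weaker hypotheses. We obtain a jump of 4, also with weak approximation, for two families of surfaces. Finally, we obtain a non-thin jump of 3 on a six-dimensional family of surfaces all of whose fibres are reduced.

## 1. Introduction

Let $k$ be a number field. An elliptic surface $\pi:X\to\mathbb P^1$ over $k$ is always smooth, projective and relatively minimal, with a zero section $O$. *Rational* means geometrically rational. Let $U\subset\mathbb P^1$ be the locus of smooth fibres, $E$ the generic fibre and $r=\operatorname{rank}E(k(t))$. Put
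$$\mathcal R_n=\mathcal R_n(X)=\{t\in U(k):\operatorname{rank}X_t(k)\ge r+n\}.$$

A *bisection* (resp. *trisection*) is a geometrically integral curve on $X$, defined over $k$, of degree 2 (resp. 3) over $\mathbb P^1$. On a rational elliptic surface, a bisection of arithmetic genus 0 is a fibre of a conic bundle [LS, Lemma 2.8].

A *twist surface* is one with an equation $g(t)y^2=f(x)$, where $f,g$ are separable, $\deg f=3$ and $\deg g\in\{1,2\}$. We call it *exceptional* if $g$ is an irreducible quadratic.

### Previous results

Let $X$ be a rational elliptic surface. The best general results known to us are the following.

* **Loughran–Salgado** [LS, Theorems 1.1 and 1.2]. If $X$ has a bisection of arithmetic genus 0 and is not a twist surface, then $\mathcal R_2$ is not thin. For twist surfaces $\mathcal R_1$ is not thin, and neither is $\mathcal R_2$ if both $f$ and $g$ have a root in $k$.
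* **Costa–Salgado** [CS, Theorem 1.1]. If $X$ has a conic bundle whose conics share one branch point over $\mathbb P^1$, then $\mathcal R_3$ is not thin. This hypothesis forces a non-reduced fibre. Such surfaces have at most four moduli, out of eight for all rational elliptic surfaces.

These build on work of Néron and of Salgado [Sa]. Billard [Bi] and Colliot-Thélène [CT] prove density results for $\mathcal R_1$, and Desjardins [De] gives explicit applications of the conic method.

### New results

For a finite set $S$ of places write $Y(k_S)=\prod_{v\in S}Y(k_v)$. Call a subset of $\mathbb P^1(k)$ *adelically dense* if it is dense in $\mathbb P^1(k_S)$ for **every** finite $S$. Such a set is not thin [Se, Theorem 3.5.3]. The converse fails, as $\mathbb Z\subset\mathbb P^1(\mathbb Q)$ shows.

**Theorem 1.** *Let $X$ be a rational elliptic surface over $k$.*

*(a) Suppose $X$ has a bisection or a trisection of arithmetic genus 0. If $X$ is not an exceptional twist surface, then $\mathcal R_2$ is adelically dense. In the exceptional case $\mathcal R_1$ is adelically dense.*

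*(b) If $X$ has a conic bundle whose smooth conics have exactly one common branch point, then $\mathcal R_3$ is adelically dense.*

*(c) If $X$ is given by $y^2=x^3+ax+t$ or by $y^2=x^3+ax^2+tx+b^2$, with arbitrary $a,b\in k$, then $\mathcal R_4$ is adelically dense.*

Part (a) has weaker hypotheses and a stronger conclusion than the main theorem of [LS], and part (b) strengthens the main theorem of [CS]. The rank jump can be combined with arbitrary open conditions on $t$ at finitely many places, including the real places and the places of bad reduction.

The second theorem raises the jump in [LS] from 2 to 3 on surfaces to which [CS] cannot apply. Let $\mathcal P\cong\mathbb A^{14}$ be the space of quadruples $(\Lambda,L,D,Q)$ of polynomials in $x,y$ without constant term, of degrees at most $1,1,2,2$. Consider the pencil of plane cubics
$$(t-\Lambda)\,Q=L\,D.\tag{1}$$

**Theorem 2.** *There is a dense open subset $\mathcal P^\circ\subset\mathcal P$, defined over $\mathbb Q$, with the following property. For every number field $k$ and every point of $\mathcal P^\circ(k)$, the pencil (1) defines a rational elliptic surface all of whose fibres are reduced, and for which $\mathcal R_3$ is not thin. These surfaces have six moduli. An explicit example, over any $k$, is*
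$$(t-x+y)(x^2+y^2+4y)=y(xy+x+y).\tag{2}$$

To our knowledge both theorems are new, apart from special cases of Theorem 1. For special coefficients in (c), families of higher rank are known, for example when $j=0$ [Mes]. The twist case of (a) is closely related to density questions on Kummer surfaces [KW, KNS], and we claim no priority for that case. We do not obtain a jump of 3 for every surface with a conic bundle.

### Tools and credits

We use three theorems.

* **Silverman** [Si, Theorem C]: for a geometrically non-constant elliptic curve over the function field of a curve $G/k$, specialisation is injective at all but finitely many points of $G(k)$.
* **Merel** [Mer]: there is an integer $N=N(k)\geq1$ that kills the $k$-rational torsion of every elliptic curve over $k$. We fix such an $N$.
* **Faltings** [Fa]: a curve of genus at least 2 has finitely many $k$-points.

The fibre products of conics are those of [Sa, LS, CS]. Independence through ramification goes back to Bogomolov–Tschinkel [BT]. Our use of the generic point is in the spirit of [CT], and our use of Merel's theorem is in the spirit of [CZ]. Section 3 is inspired by the birational transformations and Bertini involutions of Kollár–Mella [KM]. Section 5 looks for rational bisections on a quadratic base change, much as Elkies does on K3 surfaces [El].

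## 2. A criterion for adelic density

In this section $X$ is any elliptic surface over $\mathbb P^1_k$.

Let $G$ be a smooth projective geometrically integral curve with a non-constant map $t:G\to\mathbb P^1$, and let $P_1,\dots,P_n\in E(k(G))$. Put $K_0=\bar k(t)$ and $K_i=K_{i-1}(P_i)$. We call these data *good* if the following geometric conditions hold.

* **(G1)** Each extension $K_i/K_{i-1}$ is ramified at some place lying over $U$.
* **(G2)** The map $t$ is unramified at some point lying over $\mathbb P^1\setminus U$.

**Lemma 3.** *Condition (G1) implies $\operatorname{rank}E(k(G))\ge r+n$. If (G2) also holds, then $t(z)\in\mathcal R_n$ for all but finitely many $z\in G(k)$.*

*Proof.* Multiplication by $m\ne0$ is finite étale on an elliptic scheme in characteristic 0. So if $mP_i\in E(K_{i-1})$, then $K_i/K_{i-1}$ is unramified over $U$, contrary to (G1). Hence the $P_i$ are independent modulo $E(k(t))$.

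By (G2), $E$ has a place of bad reduction over $\bar k(G)$, so it is not constant there. Silverman's theorem now applies. ∎

Say that $X$ has **property (A)** if $\pi(V(k))$ is adelically dense for every dense Zariski open $V\subset X$. If $X$ is $k$-birational to $\mathbb P^2$, then (A) holds: $V(k)$ is dense in $X(k_S)$ by weak approximation, and $X(k_S)\to\mathbb P^1(k_S)$ is surjective because of the zero section.

Let $\mathcal E=\pi^{-1}(U)$, and let $\mathcal E^n$ be its $n$-th fibre power over $U$.

**Proposition 4.** *Suppose $X$ has property (A). Let $\varphi:\mathcal E^n\dashrightarrow B$ be a dominant rational map of $k$-varieties whose general geometric fibre is an irreducible curve. Suppose that the smooth projective model of this curve has genus at most 1, and is good for the $n$ points given by the projections to $\mathcal E$. Then $\mathcal R_n$ is adelically dense.*

*Proof.* After shrinking $B$, these models form a smooth projective family $\mathcal G\to B$ of good curves, with a morphism $t:\mathcal G\to\mathbb P^1$ of constant degree $d$ on the fibres. The varieties $\mathcal G$ and $\mathcal E^n$ share a dense open subset $V$. Write $G_z$ for the fibre through $z$.

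If the genus is 1, consider the points $z$ for which
$$N\,(d\cdot z-t^*\infty)=0\quad\text{in }\operatorname{Pic}^0(G_z).$$
They form a closed subset meeting every fibre in a finite set. Remove it from $V$.

We claim that, for $z\in V(k)$, every neighbourhood of $z$ in $G_z(k_S)$ contains infinitely many $k$-points. In genus 0 this is clear. In genus 1, take $z$ as the origin. By the choice of $N$, the group $G_z(k)$ is infinite. An infinite subgroup of the compact group $G_z(k_S)$ accumulates at the origin, which proves the claim.

The generic point $P$ of $E$ has infinite order in $E(k(X))$. Therefore $(\mathbb ZP)^n$ is Zariski dense in $E^n_{k(X)}$. It follows that, for some integers $m_1,\dots,m_n$, the morphism
$$\mu:\mathcal E\to\mathcal E^n,\qquad P\mapsto(m_1P,\dots,m_nP)$$
has $\mu^{-1}(V)\neq\emptyset$.

Let $\Omega\subset\mathbb P^1(k_S)$ be open and non-empty. Property (A), applied to $\mu^{-1}(V)$, gives $z\in V(k)$ with $t(z)\in\Omega$. By the claim, infinitely many $z'\in G_z(k)$ have $t(z')\in\Omega$. By Lemma 3, all but finitely many of them have $t(z')\in\mathcal R_n$. ∎

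Now let $\psi:X\dashrightarrow\mathbb P^1$ be a rational map over $k$ whose general geometric fibre is irreducible, of geometric genus 0, and of degree 2 over the $t$-line. The normalisation of such a fibre has two branch points. Call $s\in\mathbb P^1(\bar k)$ a *common branch point* if it is a branch point of the general fibre. Any other $s$ is a branch point of only finitely many fibres.

**Corollary 5.** *Suppose $X$ has property (A) and at least two singular geometric fibres. If $\psi$ has exactly $\varepsilon\in\{0,1\}$ common branch points, then $\mathcal R_{2+\varepsilon}$ is adelically dense.*

*Proof.* Take $n=2+\varepsilon$ and $\varphi=(\psi,\dots,\psi)$. A general fibre of $\varphi$ is birational to the fibre product over the $t$-line of $n$ general fibres of $\psi$.

Each of these $n$ double covers has $2-\varepsilon\geq1$ branch points that are not common. All these points are distinct and lie in $U$. So the fibre product is irreducible and satisfies (G1). It satisfies (G2) because some singular fibre does not lie over a common branch point.

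Its smooth model is a $(\mathbb Z/2)^n$-cover with $\varepsilon+n(2-\varepsilon)=4$ branch points, each with ramification index 2. By Riemann–Hurwitz it has genus 1. Apply Proposition 4. ∎

## 3. Conic bundles give property (A)

The surfaces in Theorem 1 need not be $k$-birational to $\mathbb P^2$, so (A) requires proof.

**Proposition 6.** *A rational elliptic surface with a bisection of arithmetic genus 0 has property (A).*

*Proof.* Call a $k$-point $p$ of a smooth geometrically integral surface $Y$ *accessible* if it is the image of a $k$-point under a smooth $k$-morphism $W\to Y$, with $W$ open in an affine space. We use two facts.

1. A rational map over $k$ that is defined and étale at an accessible point sends it to an accessible point.
2. If $p$ is accessible and $V\subset Y$ is a dense open subset, then the closure of $V(k)$ in $Y(k_S)$ contains a neighbourhood of $p$.

The first is clear. The second follows from weak approximation on $W$ and the implicit function theorem.

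The surface $X$ is $k$-unirational by [LS, Lemma 4.2], which rests on [KM]. By generic smoothness, its accessible points are Zariski dense. Let $\psi:X\to\mathbb P^1$ be the conic bundle.

*Case 1: $\psi$ is non-constant on $O$.* Let $O^\circ\subset O$ be the part lying over the open set where $\psi$ is smooth and $\psi|_O$ is étale. The base change of $\psi$ to $O^\circ$ is a smooth conic bundle with a section, hence a Zariski locally trivial $\mathbb P^1$-bundle over $O^\circ$. Its projection to $X$ is étale. So every point of $O^\circ(k)$ is accessible. Since $\pi(O^\circ(k))$ is cofinite in $\mathbb P^1(k)$, fact 2 gives (A).

*Case 2: $O$ lies in a fibre of $\psi$.* Contract the $(-1)$-curve $O$ to a point $p$ of a smooth surface $Y$. We show that $p$ is accessible.

On each smooth fibre of $\pi$, the two points cut out by a conic have a sum that does not depend on the conic. This sum defines a section $\sigma$ of $\pi$. Choose an accessible point $R\in\mathcal E(k)$. Let $F$ be the fibre of $\pi$ through $R$, let $C$ be the conic through $R$, and put $c=\sigma(\pi(R))\in F(k)$.

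By taking $R$ outside finitely many curves, we may assume that $C$ is smooth and disjoint from $O$, and that the five points
$$0,\qquad R,\qquad R'=c-R,\qquad b=c-2R,\qquad q=2c-4R$$
of $F$ are distinct. Then $C$ meets $F$ transversally in $R$ and $R'$. The map $P\mapsto2\sigma(\pi(P))-4P$ is étale on $\mathcal E$, so $q$ is accessible.

Starting from $Y$, blow up $R$, contract the strict transform of $C$ (now a $(-1)$-curve), and blow up $b$. Call the result $Y'$. The curve $F$ is carried isomorphically through these steps, and its origin is $p$. On $Y$ and on the three subsequent surfaces, its normal bundle is
$$\mathcal O_F([p]),\qquad \mathcal O_F([p]-[R]),\qquad \mathcal O_F([p]-[R]+[R'])\cong\mathcal O_F([b]),\qquad \mathcal O_F .$$

Since $H^1(Y',\mathcal O_{Y'})=0$, the sequence
$$0\to\mathcal O_{Y'}\to\mathcal O_{Y'}(F)\to\mathcal O_F\to0$$
shows that $|F|$ is a base-point-free pencil on $Y'$. It has $F$ as a smooth fibre and the exceptional curve over $b$ as a section.

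Fibrewise inversion with respect to this section is an automorphism of a Zariski neighbourhood of $F$. On $F$ it is $P\mapsto2b-P$, so it sends $q$ to $p$. The surfaces $X$ and $Y'$ are isomorphic near $q$, and $Y'$ and $Y$ are isomorphic near $p$. Hence $p$ is accessible on $Y$.

Now let $V\subset X\setminus O$ be a dense open subset, and let $\Omega\subset\mathbb P^1(k_S)$ be open and non-empty. By fact 2, the closure of $V(k)$ in $Y(k_S)$ contains an open neighbourhood $\mathcal N$ of $p$. The preimage of $\mathcal N$ in $X(k_S)$ contains all of $O(k_S)$, so it meets $\pi^{-1}(\Omega)$ in a non-empty open set. The points of that set with no coordinate on $O$ form a non-empty open subset of $\mathcal N$. This subset contains a point of $V(k)$, which proves (A). ∎

## 4. Proof of Theorem 1

The Euler numbers of the singular fibres of a rational elliptic surface sum to 12, and each is at most 10. So there are at least two singular geometric fibres. Unless $X$ is a twist surface, at most one of them is non-reduced [LS, Proposition 3.1].

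By Bertini's theorem, a general member of a base-point-free linear system meets a given reduced fibre transversally. It is therefore unramified over the corresponding point of $\mathbb P^1$.

Part (b) follows at once from Proposition 6 and Corollary 5.

### Proof of (a)

**Bisections, when $X$ is not a twist surface.** A common branch point of the conics lies under a non-reduced fibre, so there is at most one. Apply Proposition 6 and Corollary 5, noting that $\mathcal R_3\subset\mathcal R_2$.

**Trisections, when $X$ is not a twist surface.** Let $T$ be the trisection and $F\sim-K_X$ a smooth fibre. Adjunction gives $T^2=1$. Since $H^1(X,\mathcal O_X)=0$, restriction to $T$ shows that $|T|$ is a base-point-free net. It defines a birational $k$-morphism $\beta:X\to\mathbb P^2$, so (A) holds.

As $T$ is nef and $T\cdot(T-F)<0$, the restriction $H^0(X,\mathcal O(T))\to H^0(F,\mathcal O_F(T))$ is injective, hence bijective. Thus $\beta$ embeds each smooth fibre as a plane cubic.

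Now let $T$ be the preimage of a general line. The triple cover $T\to\mathbb P^1$ has at least two branch points, and none lies under a reduced singular fibre. So some branch point $s$ lies in $U$. The flex lines of the smooth cubics form a family of dimension at most one. Hence the ramification type over $s$ is $(2,1)$, and the geometric monodromy group is $S_3$.

The Galois closure $G$ is a double cover of $T$, branched exactly at the unramified point of each fibre of type $(2,1)$. There are at most four such fibres, so $G$ has genus at most 1.

Let $\varphi$ send $(P_1,P_2)\in\mathcal E^2$ to the line through $\beta(P_1)$ and $\beta(P_2)$. Its general fibre is birational to $G$, with $K_1=\bar k(T)$ and $K_2=\bar k(G)$. Both steps ramify over $s$, which gives (G1). A reduced singular fibre gives (G2). Apply Proposition 4.

**Non-exceptional twist surfaces.** After a change of coordinates the equation is $ty^2=f(x)$. Then $k(X)=k(x,y)$, so (A) holds, and $U=\mathbb G_m$. Take $\varphi=(y_1,y_2)$ on $\mathcal E^2$. Its fibres are the plane cubics
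$$f(x_1)/y_1^2=f(x_2)/y_2^2\quad(=t).$$

The finite branch points of $x_i\mapsto t$ are the numbers $c/y_i^2$, where $c$ runs over the critical values of $f$. These are non-zero, and the two sets are disjoint for general $(y_1,y_2)$. So the affine cubic is smooth. It has three distinct points at infinity, so its closure is smooth of genus 1. The same description of the branch points gives (G1), and gives (G2) at $t=0$. Apply Proposition 4.

**Exceptional twist surfaces.** Here $r=0$ and $x$ defines a conic bundle [LS, §3]. Apply Proposition 6 to the complement of the $N$-torsion in $\mathcal E$. All $k$-points of this open set have infinite order. ∎

### Proof of (c)

Throughout, the first formula of each pair refers to the first family and the second to the second. In both families $k(X)=k(x,y)$, so (A) holds. For $x_0\neq0$, the curve $x=x_0$ is parametrised by $u$ as follows:
$$y=u,\qquad t=\tau(u)=u^2-x_0^3-ax_0;$$
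$$y=b+ux_0,\qquad t=\tau(u)=x_0u^2+2bu-x_0^2-ax_0 .$$
The finite branch point of $\tau$ is a non-constant function of $x_0$.

Let $\Omega\subset\mathbb P^1(k_S)$ be open and non-empty. By (A), we can choose $x_0\in k^*$ such that this branch point lies in $U$ and the open set $\tau^{-1}(\Omega)$ is non-empty.

Let $X'$ be the elliptic surface over the $u$-line obtained by base change along $\tau$. By Lemma 3 its generic rank is at least $r+1$. It therefore suffices to prove that $\mathcal R_3(X')$ is adelically dense. The surface $X'$ has at least two singular fibres, because $X$ has one over a finite value of $t$ and $\tau$ is unramified there.

The generic fibre of $X'$ contains the point
$$P_0=(x_0,u),\qquad\text{resp.}\qquad P_0=(x_1,\,b+ux_1)\ \text{ with }\ x_1=u^2-a-x_0 .$$
Take the line through $P_0$ of slope $m$, resp. $u+m$. The $x$-coordinates of its other two intersections with the curve are the roots of
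$$x^2+(x_0-m^2)x+(x_0^2+a+m^2x_0-2um),$$
$$x^2-(2um+m^2+x_0)x+(m^2x_1-2bm).$$
Taking discriminants, we get $k(X')=k(u,m,w)$, where
$$w^2=8m\,u+m^4-6x_0m^2-3x_0^2-4a,$$
$$w^2=4m(m^2+x_0)\,u+(m^2+x_0)^2+4(a+x_0)m^2+8bm .$$

Both right-hand sides are linear in $u$. Thus $k(X')=k(m,w)$, and $X'$ has property (A). A general fibre of $\psi=m$ is a rational double cover of the $u$-line. It is branched at $\infty$ and at one further point. That point varies with $m$, since it has a pole at $m=\infty$. Corollary 5 with $\varepsilon=1$ completes the proof. ∎

**Remark.** The trisection case contains surfaces with no conic bundle over $k$. Take a cubic pencil with smooth general member whose base locus consists of closed points of degrees 2 and 7. It has a section because $\gcd(2,7)=1$.

The class of a conic would be $C=dH-aE_2-bE_7$, with $d^2=2a^2+7b^2$. This forces $d,a,b$ to have the same parity. If they are even, $C/2$ has square 0 and canonical degree $-1$, contradicting adjunction. If they are odd, $C=-K_X+2C'$ with $C'^2=K_X\cdot C'=-1$. Then $C'$ is effective by Riemann–Roch and $C\cdot C'=-1$, although $C$ is nef.

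## 5. Proof of Theorem 2

We construct a one-parameter family of good curves of genus 1, each of degree 8 over the $t$-line and carrying three points of $E$.

### 5.1 Three conics

On the plane, (1) reads $t=\Lambda+LD/Q$. Write $D_i,Q_i$ for the homogeneous parts of degree $i$, and $\partial_e$ for the derivative along a non-zero vector $e$. We also regard $e$ as a point of the line at infinity. If $Q_2(e)\ne0$, put
$$\lambda=-D_2(e)/Q_2(e),\qquad D_e=D+\lambda Q,\qquad \Lambda_e=\Lambda-\lambda L .$$
Then $t=\Lambda_e+LD_e/Q$. The quadratic part of $D_e$ vanishes at $e$; let $e^*$ be its other zero. Define the projective conics
$$C_e:\ D_e=0,\qquad\qquad B_e:\ Q\,\partial_e\Lambda_e+L\,\partial_eD_e=0 .$$
We have $C_{e^*}=C_e$, and all these conics pass through the origin $o$.

The polynomial $D_e$ has degree at most one on each line of direction $e$. So projection onto $C_e$ in the direction $e$ is given by
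$$p_e(P)=P-\frac{D_e(P)}{\partial_eD_e(P)}\,e .$$
The key fact is that **this projection preserves $t$ on $B_e$**. Indeed $t=\Lambda_e$ on $C_e$, so for general $P\in B_e$,
$$t(p_e(P))=\Lambda_e(P)-\frac{D_e(P)\,\partial_e\Lambda_e}{\partial_eD_e(P)}=\Lambda_e(P)+\frac{L(P)D_e(P)}{Q(P)}=t(P).\tag{3}$$

Call $e$ *regular* if the following hold.

* $Q_2(e)Q_2(e^*)\neq0$, and $C_e,B_e,B_{e^*}$ are smooth conics different from $Q=0$.
* The maps $t:C_e\to\mathbb P^1$, $p_e:B_e\to C_e$ and $p_{e^*}:B_{e^*}\to C_e$ have degree 2.
* The values of $t$ at the six ramification points of these three maps are distinct. We call them the *six values* of $e$.

Regularity is an open condition on $\mathcal P\times\mathbb P^1$, and it is preserved by $e\mapsto e^*$. For regular $e$, the curve
$$G_e=B_e\times_{C_e}B_{e^*}$$
is a fibre product of two double covers of a conic, with disjoint branch loci of two points each. It is therefore smooth and geometrically connected of genus 1. The branch points of $t:G_e\to\mathbb P^1$ are the six values.

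Since $p_e(o)=p_{e^*}(o)=o$, the curve $G_e$ contains the point $(o,o)$. Differentiating the equation of $B_e$ along $e$ shows that $p_e$ ramifies at $o$ exactly when
$$\theta(e):=Q_1(e)\Lambda(e)+L(e)D_1(e)=0 .$$
(The terms involving $\lambda$ cancel.)

### 5.2 A sufficient condition

If the general cubic of (1) is smooth, resolving the base points gives a rational elliptic surface $X$. The last exceptional curve over $o$ is a section defined over $k$.

**Proposition 7.** *Let $(\Lambda,L,D,Q)\in\mathcal P(k)$. Suppose that*

*(i) the general cubic of (1) is smooth and all fibres of $X$ are reduced;*

*(ii) the quadratic form $\theta$ is non-zero and has a regular zero $e_0\in\mathbb P^1(\bar k)$.*

*Then $\mathcal R_3(X)$ is not thin.*

*Proof.* Let $W\subset\mathbb P^1_k$ be the non-empty open set of regular directions.

*Step 1: $G_e(k)$ is infinite for all but finitely many $e\in W(k)$.* The curves $G_e$ form an elliptic scheme over $W$, with zero section $(o,o)$. Let $o'$ be the image of $o$ under the involution of the double cover $p_e$. The section $z=(o',o)$ meets the zero section exactly where $\theta$ vanishes.

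So $z$ is a non-zero section that vanishes at $e_0$. The $N$-torsion subscheme is finite étale over the connected curve $W$, so a non-zero $N$-torsion section vanishes nowhere. Hence $Nz\neq0$, and $Nz(e)\ne0$ for all but finitely many $e$. For such $e\in W(k)$, the point $z(e)$ has infinite order by Merel's theorem.

*Step 2: a given $s\in\mathbb P^1(\bar k)$ is one of the six values for only finitely many $e$.* The function $\lambda(e)$ is non-constant, since otherwise $D_e$ would have no quadratic part. The strict transforms of the general conics $C_e$ are thus smooth rational bisections moving in a pencil, so they are fibres of a conic bundle. By (i) and Bertini's theorem, they have no common branch point.

Suppose next that $s$ is the value of $t$ at a ramification point of $p_e$ for infinitely many $e$. This is a closed condition on $W$, so it holds for every $e\in W$. It then holds for both $e$ and $e^*$, contradicting the distinctness of the six values. The same argument applies to $p_{e^*}$.

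*Step 3: avoiding a thin set.* Up to finitely many points, a thin subset of $\mathbb P^1(k)$ is contained in a finite union $\bigcup_jh_j(Y_j(k))$. Here the $Y_j$ are smooth projective geometrically integral curves, and each $h_j:Y_j\to\mathbb P^1$ has degree at least 2.

By Steps 1 and 2, choose $e\in W(k)$ such that $G_e(k)$ is infinite, the six values lie in $U$, and none of them is a branch point of any $h_j$.

By (3), the maps from $G_e$ to $C_e$, $B_e$ and $B_{e^*}$ define three points $P_1,P_2,P_3\in E(k(G_e))$. The corresponding fields are
$$K_1=\bar k(C_e),\qquad K_2=\bar k(B_e),\qquad K_3=\bar k(G_e).$$
Each step ramifies over two of the six values, which gives (G1). The map $t$ is unramified over every singular fibre, which gives (G2). By Lemma 3, all but finitely many points of $G_e(k)$ map into $\mathcal R_3$.

The covers $G_e$ and $Y_j$ of $\mathbb P^1$ have disjoint branch loci. Their Galois closures over $\bar k(t)$ therefore intersect in an unramified extension, which is trivial. Hence $G_e\times_{\mathbb P^1}Y_j$ is smooth and geometrically connected. It is a ramified cover of $G_e$, so it has genus at least 2. By Faltings's theorem, only finitely many points of $G_e(k)$ map into $h_j(Y_j(k))$.

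Thus $\mathcal R_3$ has infinitely many points outside the given thin set. ∎

### 5.3 The example

For (2) we have
$$\Lambda=x-y,\qquad L=y,\qquad D=xy+x+y,\qquad Q=x^2+y^2+4y .$$

*Condition (ii).* Here $\theta=y(5x-3y)$. Take $e_0=(1,0)$, so that $\lambda=0$ and $e_0^*=(0,1)$. The conic $C_{e_0}$ is $(x+1)(y+1)=1$. With $u=x+1$, we have $t=u-1/u$ on it. The three double covers are as follows.

| Curve | Equation | Ramified at | Values of $t$ |
|---|---|---|---|
| $C_{e_0}$ | $(x+1)(y+1)=1$ | $u=\pm i$ | $\pm2i$ |
| $B_{e_0}$ | $x^2+2y^2+5y=0$ | $y=0,\ -5/2$ | $0,\ 5/6$ |
| $B_{e_0^*}$ | $x^2+y^2+(3-x)y=0$ | $x=1,\ -3$ | $3/2,\ -3/2$ |

The conics are smooth and the six values are distinct, so $e_0$ is regular.

*Condition (i).* The pencil has three simple base points at infinity, given by $x^3-x^2y+2xy^2-y^3=0$. It has three more on $D=Q=0$, with $x=-2,\pm\sqrt2$. The remaining base point is $o$, with intersection multiplicity 3.

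Every member is smooth at the simple base points. Every member is smooth at $o$ except $t=0$, which has an ordinary node with tangent cone $y(5x-3y)$. So the general member is smooth, by Bertini's theorem. Every member is reduced, because each of its components passes through a base point.

In suitable analytic coordinates at $o$, the function $t$ is a unit times $vw/(w-v^2)$. The first two exceptional curves over $o$ therefore occur with multiplicity one in the fibre $t=0$. The other seven exceptional curves are sections. Hence all fibres of $X$ are reduced.

### 5.4 The general member

Condition (i) is open on $\mathcal P$. Indeed, the invariants of the cubics (1) give a Weierstrass model with coefficients $A,B$. These are binary forms of degrees 4 and 6 that depend polynomially on the parameters. Condition (i) says that the discriminant is non-zero and that no point has $\operatorname{ord}A\ge2$ and $\operatorname{ord}B\ge3$. By §5.3, this open set is non-empty.

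The hypersurface $I=\{\theta(e)=0\}\subset\mathcal P\times\mathbb P^1$ is geometrically irreducible, because each of its fibres over $\mathbb P^1$ is a quadric of rank 4. It surjects onto $\mathcal P$. By §5.3, the regular pairs form a non-empty open subset of $I$, so their image contains a dense open subset of $\mathcal P$. The condition that $\theta$ be non-zero is also open and non-empty.

Thus (i) and (ii) hold on a dense open subset $\mathcal P^\circ$ defined over $\mathbb Q$, and Proposition 7 applies to all its $k$-points.

It remains to count moduli. A general pencil (1) is spanned by the union of a line and a smooth conic, together with a cubic tangent to that conic. Conversely, take a general pencil of this kind over $\bar k$. Put the line at infinity and the point of tangency at $o$, and let $Q=0$ be the conic. Let $L=0$ join $o$ to another intersection point of the cubic with the conic. Let $D=0$ cut out on the conic the point $o$ and the remaining three intersection points. Modulo $Q$, the cubic is then a constant multiple of $LD$, so the pencil has the form (1).

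The line, the conic, and the cubic modulo the reducible member depend on $2+5+7=14$ parameters. This leaves six modulo $\mathrm{PGL}_3$. A rational elliptic surface has only countably many birational morphisms to $\mathbb P^2$ up to $\mathrm{PGL}_3$. So the surfaces also have six moduli, and Theorem 2 is proved. ∎
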